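\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newcounter{pg}[section]
\renewcommand{\thepg}{\thesection.\arabic{pg}}
\newcommand{\Par}[1]{\par\medskip\refstepcounter{pg}\textbf{(\thepg) #1}\ }
\newcommand{\cO}{\mathcal O}\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}\newcommand{\cA}{\mathcal A}
\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}\newcommand{\PP}{\mathbb P}
\newcommand{\fA}{\mathfrak A}\newcommand{\fS}{\mathfrak S}
\newcommand{\ot}{\otimes}\newcommand{\lr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\cone}{cone}

\begin{document}
\begin{center}
{\Large\bf Splendid equivalences for blocks with defect group $C_p\times C_p$,\\[0.2em]
and the sporadic simple Janko group $J_4$}\\[1em]
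Claude. Autonomous unpublished manuscript
\end{center}
\hrule
\begin{abstract}\noindent
Let $p$ be odd. We show that, over the Witt vectors, every two-sided tilting complex between blocks with defect group $C_p\times C_p$ is isomorphic to a splendid one. If the blocks have real characters, then every Morita equivalence has an endo-permutation source, and it is a Puig equivalence exactly when it preserves generalised decomposition numbers. In particular, every Morita equivalence between the $3$-block of $J_4$ of defect $2$ and the principal $3$-block of $\fA_8$ is a Puig equivalence, defined over $\Z_3$. We also disprove a conjecture of Koshitani, M\"uller and Noeske on this block.
\end{abstract}
\hrule

\section{Introduction}

Morita and derived equivalences between blocks only concern the block algebras, while Puig equivalences and splendid equivalences also respect the $p$-local structure. The relation between the two kinds is the subject of well-known conjectures. Throughout, $p$ is an odd prime, $k$ is an algebraic closure of $\F_p$, and $\cO:=W(k)$ is its ring of Witt vectors. Blocks are taken over $\cO$.

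\Par{Conjecture.}\label{conj}
A block with an abelian defect group is derived equivalent to its Brauer correspondent (Brou\'e \cite{Bro90}), and even splendidly so (Rickard \cite{Ric96}). Any Morita equivalence between blocks has an endo-permutation source (folklore, see \cite{Hua26,LM}).

For the defect group $C_3\times C_3$, the passage from one kind of equivalence to the other has been made block by block. Koshitani, Kunugi and Waki \cite{KKW} proved that the $3$-block of $J_4$ of defect $2$ is Morita equivalent to the principal block of $\fA_8$, and asked for a Puig equivalence. Koshitani, M\"uller and Noeske \cite{KMN} found one, with the help of a computer. The closest general results known to us assume that the inertial quotient acts freely on the defect group \cite{CaR,BKL}, or concern self-equivalences of blocks with a normal defect group \cite{LM}. They do not cover $J_4$, where the inertial quotient $D_8$ contains reflections.

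We treat all finite groups, all odd primes and all inertial quotients. The terminology is fixed in \ref{notation}.

\Par{Theorem.}\label{thmA}
{\it Let $A$ and $B$ be blocks with defect groups isomorphic to $C_p\times C_p$.

{\bf a)} Any bimodule inducing a stable equivalence of Morita type between $A$ and $B$ is stably isomorphic to a splendid stable complex.

{\bf b)} Any two-sided tilting complex of $A$-$B$-bimodules, in particular any Morita bimodule, is isomorphic in the derived category to a splendid Rickard complex.

{\bf c)} If Brou\'e's Conjecture holds for $A$, then so does Rickard's.}

Some restriction on the defect group is needed, at least in characteristic $2$: there are Morita equivalent blocks with defect group $Q_8$ which are not splendidly equivalent \cite{Hua26}. For Morita equivalences we can say more:

\Par{Theorem.}\label{thmB}
{\it Assume in addition that all ordinary irreducible characters of $A$ and $B$ are real-valued. Let $M$ be any $A$-$B$-bimodule inducing a Morita equivalence.

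{\bf a)} $M$ has an endo-permutation source, of order at most $2$ in the Dade group.

{\bf b)} The following are equivalent:
{\rm(i)} $M$ induces a Puig equivalence;
{\rm(ii)} the character bijection induced by $M$ preserves the generalised decomposition matrix, up to the order of its columns;
{\rm(iii)} $M$ maps some trivial source lattice with a vertex of order $p^2$ to a trivial source lattice.

{\bf c)} A Morita equivalence class of such blocks contains at most $2^{p+1}$ Puig equivalence classes.}

Granting the integral form of Donovan's Conjecture, as stated in the preprint \cite{OAI}, part c) yields Puig's Finiteness Conjecture for these blocks. We make no other use of \cite{OAI}. For $J_4$ we obtain the following sharpening of \cite[Theorem 1.2]{KMN}.

\Par{Theorem.}\label{thmC}
{\it Let $A$ be the $3$-block of $J_4$ of defect $2$, and let $A'$ be the principal $3$-block of $\fA_8$.

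{\bf a)} Every Morita equivalence between $A$ and $A'$ is a Puig equivalence, and is defined over $\Z_3$.

{\bf b)} $A$ is splendidly Rickard equivalent to its Brauer correspondent already over $\Z_3$, as is predicted by Kessar and Linckelmann {\rm\cite{KL}}.

{\bf c)} The conjecture in {\rm\cite[4.6]{KMN}} is false: the simple $A$-module of dimension $4\,290\,927$ has Green correspondent $6_{II}$, not $6_I$.}

\Par{Strategy.}
The Brauer construction behaves well only on $p$-permutation modules. In Section \ref{tate} we replace it by Tate cohomology of a group of order $p$, an idea taken from Smith theory, see \cite{Tre}. It is essential here that $\cO$ is unramified. In Section \ref{local} we attach local tilting complexes to an arbitrary stable equivalence, and remove them by Rouquier's gluing method \cite{Rou,CrR}. In Section \ref{global} we show that what remains is a shifted Puig equivalence. This extends the use of endo-trivial modules in \cite{CaR}, the new tool being an Azumaya algebra on the projective line. Sections \ref{real} and \ref{janko} contain the proofs of Theorems \ref{thmB} and \ref{thmC}. The classification of finite simple groups is not used.

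\Par{Notation.}\label{notation}
Modules are finitely generated, and complexes are bounded and cohomologically graded, unless stated otherwise. A bar denotes reduction modulo $p$, and $X^\vee$ is the linear dual. An $\cO G$-$\cO H$-bimodule is viewed as an $\cO[G\times H]$-module; it is \emph{perfect} if it is projective on both sides. We write $X(Q)$ for the Brauer quotient at a $p$-subgroup $Q$. The stable category of lattices is the quotient of the bounded derived category by the complexes of projectives, so it contains complexes as objects, and $[1]=\Omega^{-1}$.

A complex $X$ of $A$-$B$-bimodules is \emph{splendid} if its terms are perfect $p$-permutation bimodules. It is a \emph{Rickard complex} if the cones of the adjunction maps $X\ot_BX^\vee\to A$ and $X^\vee\ot_AX\to B$ are contractible. It is a \emph{stable complex} if these cones are homotopy equivalent to complexes of projective bimodules, that is, if $X$ is invertible modulo such complexes. A \emph{Puig equivalence} is a Morita equivalence given by a $p$-permutation bimodule. Where a common defect group $P$ is prescribed, in \ref{thmA}c) and \ref{thmC}, we also obtain vertices in the diagonal subgroup $\Delta P$.

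\Par{Quoted results.}\label{quoted}
Our general reference is \cite{Lin18}. We use the following results.

{\bf a)} Let $\Lambda$ be an algebra, free of finite rank over a complete local commutative noetherian ring $R$ with residue field $k$. A tilting complex over $k\ot_R\Lambda$ lifts uniquely to $\Lambda$. The lift is tilting, and its endomorphism ring is $R$-free and lifts the given one \cite{Ric91}.

{\bf b)} If a stable equivalence of Morita type between indecomposable non-separable symmetric $\cO$-algebras maps simple modules to simple modules, up to projective summands, then the non-projective part of its bimodule is a Morita bimodule \cite[Section 4.14]{Lin18}.

{\bf c)} Let two blocks have a common abelian defect group $P$ and the same fusion. A splendid complex with vertices in $\Delta P$ is a stable complex if, for all $1\ne Q\le P$, its Brauer quotient at $\Delta Q$ is a Rickard complex between the Brauer quotients of the blocks. If $P\cong C_p\times C_p$, then a splendid stable complex with vertices in $\Delta P$ exists between any block and its Brauer correspondent. See \cite[Theorems 5.6 and 6.3]{Rou} and \cite[Appendix]{Lin09}.

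{\bf d)} Let $P\cong C_p\times C_p$. The indecomposable endo-trivial $kP$-modules are the $\Omega^n(k)$. The Dade group of $P$ is $\Z\oplus(\Z/2)^{p+1}$, with generators $\Omega(k)$ and the modules $\Omega_{P/Q}$ inflated from the module $\Omega(k)$ of $P/Q$, where $|Q|=p$ \cite{Dad}.

{\bf e)} Let $N$ be a normal subgroup of a $p$-group $D$. An $\cO D$-lattice which is free over $\cO N$, and whose $N$-fixed points form a permutation lattice, is a permutation lattice \cite{Wei,MSZ}.

{\bf f)} The Picard group of a block over $\cO$ is finite \cite{Eis}.

\section{Tate construction}\label{tate}

\Par{The category $\cS(G)$.}
Let $\Gamma=\lr\gamma$ have order $p$. As $\cO$ is unramified, the indecomposable $\cO\Gamma$-lattices are $\cO$, $\Omega(\cO)$ and $\cO\Gamma$, and $\hat H^*(\Gamma,\cO)=k[\sigma^{\pm1}]$ with $\sigma$ of degree $-2$. For a finite group $G$ let $\cS(G)$ be the stable category of perfect $\cO\Gamma$-$\cO G$-bimodules. It is a Krull--Schmidt category, in which
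$$\Hom(X,X'[n])=\hat H^n(\Gamma,\Hom_{\cO G}(X,X')).$$
If an element $x$ of order $p$ acts on the left of a bimodule or complex $X$, then ${}_xX$ denotes its restriction along $\gamma\mapsto x$. For $x\in G$ of order $p$ let $\Delta_x:=\lr{(\gamma,x)}$, and let $\cS_x$ be the thick subcategory generated by ${}_x\cO G=\Ind_{\Delta_x}^{\Gamma\times G}(\cO)$. By the displayed formula, $\cS_x$ and $\cS_y$ are orthogonal unless $x$ and $y$ are conjugate, and the graded endomorphism ring of ${}_x\cO G$ is $kC[\sigma^{\pm1}]$, where $C:=C_G(x)$.

\Par{Periodic complexes.}\label{periodic}
View $kC[\sigma^{\pm1}]$ as a dg algebra with zero differential. Its right dg modules are the $2$-periodic complexes of $kC$-modules. A complex $Y$ of right $kC$-modules has a \emph{folding} $Y^\circ:=Y\ot_kk[\sigma^{\pm1}]$. If $Y$ has projective terms, then in the homotopy categories
$$\Hom(Y^\circ,Y'^\circ)=\bigoplus_{n\in\Z}\Hom(Y,Y'[2n]).$$

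{\bf a)} {\it There is a triangle equivalence $F_x$ from $\cS_x$ to the category of perfect dg $kC[\sigma^{\pm1}]$-modules, mapping ${}_x\cO G$ to $(kC)^\circ$ and inducing the identity on their endomorphism ring $kC$.}

This is the only place where ring spectra are needed. In the standard enhancement of the stable category of $\cO\Gamma$-lattices, the endomorphism ring spectrum of $\cO$ is the Tate construction $\cO^{t\Gamma}$. By \cite[Corollary IV.4.13]{NS} we have $\tau_{\ge0}\Z^{t\Gamma}\simeq\mathrm{THH}(\F_p)$, so there is a map of $E_\infty$-rings $\F_p\to\cO^{t\Gamma}$. As $k$ is a union of \'etale $\F_p$-algebras, it extends to $k\to\cO^{t\Gamma}$, inducing the identity on $\pi_0$; see \cite[Section 7.5]{Lur}. Thus $\cO^{t\Gamma}$ is equivalent to a dg $k$-algebra with cohomology $k[\sigma^{\pm1}]$. A cocycle representing $\sigma$ gives a map to it from the free algebra $k[\sigma]$, which becomes an equivalence on inverting $\sigma$.

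Now $C$ acts by left multiplication on the functor $N\mapsto N\ot_\cO{}_x\cO G$ from $\cO\Gamma$-lattices to $\cS(G)$. This gives a map from the group ring $\cO^{t\Gamma}[C]\simeq kC[\sigma^{\pm1}]$ to the endomorphism ring spectrum of ${}_x\cO G$. It is bijective on homotopy groups, so Morita theory \cite[Theorem 7.1.2.1]{Lur} proves a). We extend $F_x$ by zero to the other $\cS_y$.

{\bf b)} {\it Tilting complexes $Y,Y'$ over a block of $kC$ with $Y^\circ\cong Y'^\circ$ differ by an even shift.}

Indeed, their indecomposable summands remain indecomposable after folding, so they can be numbered such that $Y_i^\circ\cong Y_i'^\circ$. The identity of $Y_i$ then is a sum of maps factoring through even shifts of $Y_i'$. As $\End(Y_i)$ is local, $Y_i'\cong Y_i[2n_i]$ for some $n_i$. If $\Hom(Y_i,Y_j)\ne0$ then $n_i=n_j$, and $\End(Y)$ is indecomposable.

\Par{Splendid complexes.}\label{splendid}
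{\it Let $Z$ be a splendid complex of $\cO\Gamma$-$\cO G$-bimodules. Then $Z$ lies in the sum of the $\cS_x$. If $Y:=Z(\Delta_x)$ satisfies $\Hom(Y,Y[n])=0$ for all odd $n$, then $F_x(Z)\cong Y^\circ$.}

The first assertion holds as each indecomposable summand of a term $Z^i$ is projective or a summand of some ${}_x\cO G$. Moreover $F_x(Z^i)\cong(Y^i)^\circ$, naturally in $Z^i$. Descending induction along the triangles $Z^i[-i-1]\to Z^{>i}\to Z^{\ge i}$ shows that $F_x(Z)$ is $Y\ot k[\sigma^{\pm1}]$ with a differential
$$d=d_0+\sigma d_1+\sigma^2d_2+\cdots,\qquad d_l\colon Y^i\to Y^{i+2l+1},$$
where $d_0$ is the differential of $Y$. No negative powers of $\sigma$ occur, because $Y^i$ is attached only to the $Y^j$ with $j>i$. Let $l>0$ be minimal with $d_l\ne0$. Since $d^2=0$, the map $d_l$ is a chain map $Y\to Y[2l+1]$, so $d_l=d_0h-hd_0$ for some $h$. Conjugation by $1+\sigma^lh$ removes $d_l$. As $Y$ is bounded, we reach $d=d_0$ after finitely many steps.

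\Par{Rigid objects.}\label{rigid}
{\it Let $G$ have a normal Sylow subgroup $P\cong C_p\times C_p$, and let $X\in\cS(G)$ be indecomposable with $\Hom(X,X[1])=0$. Then $X\in\cS_x$ for some $1\neq x\in P$, and $F_x(X)\cong Y^\circ$ for a complex $Y$ of projective $kC_G(x)$-modules.}

{\bf a)} The $\cO\Gamma$-lattice $\End_{\cO G}(X)$ has $\hat H^1=0\ne\hat H^0$. So it has a trivial summand and no summand $\Omega(\cO)$, and $\gamma$ has non-zero trace on it. This trace is $|G|^{-1}\sum_{g\in G}|\chi(\gamma,g)|^2$, where $\chi$ is the character of $X$. Choose $g$ with $\chi(\gamma,g)\ne0$, and let $x$ be its $p$-part. Then $X$ is not projective over $\Delta_x=\lr{(\gamma,x)}$; in particular $x\ne1$.

Choose a basis $v_1,v_2$ of $H^2(P,\Z)$. The degree zero classes $\sigma v_1,\sigma v_2$ generate a commutative finite-dimensional $k$-algebra of stable endomorphisms of $\Res_{\Gamma\times P}(X)$. So this restriction splits into generalised eigenspaces $X_a$, for $a\in k^2$. The group $G$ permutes the non-zero $X_a$, and does so transitively, since the $G$-invariant stable endomorphisms form the local ring $\End(X)$. Choose $X_a$ non-projective over $\Delta_x$. Then the classes $\zeta_i:=v_i-a_i\sigma^{-1}$ restrict to zero on $\Delta_x$, so they are inflated from a basis of $H^2((\Gamma\times P)/\Delta_x,\cO)$.

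The $\zeta_i$ act nilpotently on $X_a$. Hence, for large $n$, a shift of $X_a$ is a summand of $X_a\ot\cone(\zeta_1^n)\ot\cone(\zeta_2^n)$. The product of the two cones is inflated from a complex of projectives for $(\Gamma\times P)/\Delta_x$. Thus $X_a$ lies in the thick subcategory generated by $\Ind_{\Delta_x}\Res_{\Delta_x}(X_a)$, hence in that generated by $\Ind_{\Delta_x}(\cO)$. As $X$ is a summand of $\Ind^{\Gamma\times G}(X_a)$, we get $X\in\cS_x$.

{\bf b)} We use the familiar argument that rigid objects are gradable, compare \cite{KMV}. Represent $F_x(X)$ by projective modules $V^0,V^1$ with differentials $d^0\colon V^0\to V^1$ and $d^1\colon V^1\to V^0$. The group $\mathcal G:=\mathrm{Aut}(V^0)\times\mathrm{Aut}(V^1)$ acts on the scheme of all such pairs of differentials. The tangent space at $(d^0,d^1)$, modulo the image of the Lie algebra of $\mathcal G$, is $\Hom(X,X[1])=0$. So the orbit is open. The $t\in k^\times$ for which $(d^0,td^1)$ lies in the orbit therefore form an open subgroup, that is, all of $k^\times$.

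Hence the stabiliser of $(d^0,d^1)$ in $\mathcal G\times k^\times$ contains a one-parameter subgroup mapping onto $k^\times$. This grades $V^0$ and $V^1$ by submodules, such that $d^0$ has degree $0$ and $d^1$ has some degree $m\ne0$. So $F_x(X)$ is the sum, over $j$ modulo $m$, of the foldings of the complexes $\cdots\to V^0_j\to V^1_j\to V^0_{j+m}\to\cdots$.

\section{The local setting}\label{local}

\Par{Normal defect groups.}\label{setting}
A block with normal defect group $P\cong C_p\times C_p$ and inertial quotient $E$ is Puig equivalent to a block $b=\cO Le$ of the following form, see \cite[Theorem 6.14.1]{Lin18}. Here $L=P\rtimes\hat E$, where $\hat E$ is a central $p'$-extension of $E$, and $e$ is a primitive idempotent of the group algebra of the kernel of $\hat E\to E$.

Let $1\ne x\in P$ and $Q:=\lr x$, and let $Q_0$ be an $N_{\hat E}(Q)$-stable complement of $Q$ in $P$. Put $N_0:=Q_0\rtimes N_{\hat E}(Q)$ and $C_0:=Q_0\rtimes C_{\hat E}(Q)$. The group $C_E(Q)$ acts faithfully on $Q_0$, so it is cyclic of some order $r$ dividing $p-1$. Hence
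$$c:=\cO C_L(x)e=\cO Q\ot c_0,\qquad c_0:=\cO C_0e\cong\cO[C_p\rtimes C_r].$$
The algebra $\bar c_0$ is a basic symmetric Nakayama algebra of Loewy length $p$, so the quiver of $\bar c$ is an oriented $r$-cycle with an additional loop at each vertex. For primitive idempotents $f,f'\in\bar c$ we have $f\bar cf\cong k[s,t]/(s^p,t^m)$ with $m=1+(p-1)/r\le p$, and $f\bar cf'$ is a cyclic $f\bar cf$-module.

Until the end of \ref{simples}, let $b'$ be a second such block, with primed notation, and let $M$ be a $b'$-$b$-bimodule inducing a stable equivalence of Morita type.

\Par{Local tilting complexes.}\label{tilting}
{\it There is a bijection $x'\leftrightarrow x$ between the conjugacy classes of elements of order $p$ of $L'$ and $L$, such that ${}_{x'}M\in\cS_x$. Moreover $F_x({}_{x'}M)\cong Y^\circ$ for a tilting complex $Y$ over $\bar c$ with endomorphism ring $\bar c'$.}

{\bf a)} The functor $?\ot_{b'}M$ is an equivalence from the $b'$-part of $\cS(L')$ to the $b$-part of $\cS(L)$, and maps ${}_{x'}b'$ to ${}_{x'}M$. So ${}_{x'}M$ has no self-extensions of odd degree, and its endomorphism ring $\bar c'$ is indecomposable. By \ref{rigid} it lies in a single $\cS_x$. The same applies to the inverse equivalence. This gives the bijection, and shows that ${}_{x'}M$ and ${}_xb$ generate the same thick subcategory.

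By \ref{rigid} we have $F_x({}_{x'}M)\cong Y^\circ$, where $Y=\bigoplus_iY_i$ with indecomposable $Y_i^\circ$. The complex $Y$ generates the derived category of $\bar c$: if a possibly unbounded complex $N$ is right orthogonal to all shifts of $Y$, then $N^\circ$ is right orthogonal to all shifts of $Y^\circ$, so it is acyclic. It remains to trivialise the grading on
$$\bar c'\cong\bigoplus_n\Hom(Y,Y[2n]).$$

{\bf b)} Consider the graded ring $\Lambda_i:=\bigoplus_n\Hom(Y_i,Y_i[2n])\cong k[s,t]/(s^p,t^{m'})$. Its dimension $pm'\le p^2$ is the value of the Cartan form of $\bar c$ on the class of $Y_i$. The Cartan matrix is divisible by $p$, so this class is not. Thus some indecomposable projective module $f\bar c$, with $f\in\bar c_0$, occurs in $Y_i$ with alternating multiplicity prime to $p$.

Let $z$ span the socle of $f\bar c_0$; it is central and nilpotent. Take the alternating sum of the Hattori--Stallings traces of $(x-1)^{p-1}z$ on the terms of $Y_i$, and apply a symmetrising form of $\bar c$. The result is a non-zero multiple of the above multiplicity, and it is a homotopy invariant. So $(x-1)^{p-1}z$ is non-zero in $\Lambda_i$, where it is a product of $p$ radical elements of degree zero.

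Now $\Lambda_i$ is generated by two homogeneous radical elements $\xi,\eta$. Since $\bar c$ is symmetric, the components of $\Lambda_i$ of degrees $n$ and $-n$ are dual to each other. If the grading were non-trivial, we would therefore have $\deg\xi>0>\deg\eta$, say. Then every radical element of degree zero would be a multiple of $\xi$, which is impossible as $\xi^p=0$. So $\Lambda_i$ is concentrated in degree zero.

Consequently, the cyclic $\Lambda_i$-module $\bigoplus_n\Hom(Y_j,Y_i[2n])$ is concentrated in a single degree. After even shifts of the $Y_i$, all arrows of the cycle in the quiver of $\bar c'$ but one have degree zero. So has the last, since the path around the cycle is non-zero in $\Lambda_1$. Now $Y$ is a tilting complex.

\Par{Stability.}\label{stability}
Let $\hat Y$ be the lift of $Y$ to $c$. By \ref{splendid},
$${}_{x'}M\cong\hat Y\ot_c{}_xb\quad\text{in }\cS(L).$$
Let $g\in N_L(Q)$, with $gxg^{-1}=x^a$. Twisting by $\gamma\mapsto\gamma^a$ gives ${}_{x'^a}M\cong\hat Y\ot_c{}_{x^a}b\cong\hat Y^g\ot_c{}_xb$, where $\hat Y^g$ is the conjugate complex. So $x'^a$ also corresponds to $x$, hence is conjugate to $x'$, and ${}_{x'^a}M\cong{}_{x'}M$. By \ref{splendid} and \ref{periodic}b), the complex $Y^g$ is a shift of $Y$. Both have homology in the same degrees, so $Y^g\cong Y$.

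Next, the endomorphism complex of $Y$ consists of free $kQ$-modules and has homology only in degree zero, so it splits. Hence $Y_0:=Y\ot_{kQ}k$ is an $N_0$-stable tilting complex over $\bar c_0$. By \ref{quoted}a) we have $Y\cong kQ\ot Y_0$, so $\bar c'\cong kQ\ot\End(Y_0)$. Comparing quivers shows that $\End(Y_0)$ is a basic Nakayama algebra.

\Par{Straightening.}\label{straight}
{\it There is a splendid stable complex $\Theta$ of $b$-$b$-bimodules, with vertices in $\Delta P$, such that after replacing $M$ by a bimodule stably isomorphic to $M\ot_b\Theta$ we have}
\begin{equation}\tag{$*$}
{}_{x'}M\cong{}_xb\,[j_x]\quad\text{in }\cS(L),\text{ with }j_x\in\Z,\text{ for all corresponding }x',x.
\end{equation}

{\bf a)} Fix $x$, and let $F:=N_0/C_0$, a $p'$-group. The lift $\hat Y_0$ of $Y_0$ to $c_0$ is $F$-stable. So it induces to an $F$-graded tilting complex over $\cO N_0e$, whose endomorphism ring is a crossed product of $c_1:=\End(\hat Y_0)$ with $F$. By \cite[Theorem 2.4]{Mar}, a graded tilting complex comes from a graded two-sided one. The identity component of the inverse of the latter is a two-sided tilting complex $Z$ of $c_0$-$c_1$-bimodules with $\hat Y_0\ot_{c_0}Z\cong c_1$. It is $F$-equivariant, that is, a complex over the diagonal subalgebra of the two crossed products.

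Replace $Z$ by an equivariant projective resolution, truncated far to the left. All terms are now projective, except for the first, which induces a stable equivalence of Morita type. The stable Auslander--Reiten quiver of a self-injective Nakayama algebra has two boundary orbits. One consists of the simple modules, and $\Omega$ interchanges the two. So, truncating one step further if necessary, we may assume that the first term maps simple modules to simple modules. By \ref{quoted}b) it is the sum of a Morita bimodule and a projective one, equivariantly since $|F|$ is prime to $p$. Tensoring with the inverse Morita bimodule and shifting, we get a complex
$$Z=(c_0\oplus Z^0\to Z^1\to\cdots\to Z^l)$$
of modules for $D_0:=\{(g,h)\in N_0\times N_0;\ gC_0=hC_0\}$, with all $Z^i$ projective. It is a Rickard complex of $c_0$-$c_0$-bimodules, and $\hat Y_0\ot_{c_0}Z\cong c_0[j]$ for some $j$.

{\bf b)} Let $D:=N_{L\times L}(\Delta Q)=(Q\times Q)\rtimes D_0$, which acts naturally on $\cO Q$. Then $\cO Q\ot Z$ is a complex of $\cO D$-modules. We have $\cO Q\ot c_0=c$, and the $\cO Q\ot Z^i$ are projective $\cO[D/\Delta Q]$-modules. Let $\tilde Z^i:=\Ind_D^{L\times L}(\cO Q\ot Z^i)$. The projection $b\to c$ is $D$-linear, so it yields a map $b\to\Ind_D^{L\times L}(c)$. Composing this with the induced differential gives a splendid complex
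$$\Theta_Q:=(b\oplus\tilde Z^0\to\tilde Z^1\to\cdots\to\tilde Z^l).$$
Mackey's Formula gives $\Theta_Q(\Delta Q)\cong kQ\ot\bar Z$. At non-trivial $p$-subgroups not conjugate to $\Delta Q$, the Brauer quotients of $\Theta_Q$ and $b$ agree. By \ref{quoted}c), $\Theta_Q$ is a stable complex.

By \ref{stability} and \ref{splendid} we now have ${}_{x'}M\ot_b\Theta_Q\cong\hat Y\ot_c{}_x\Theta_Q\cong{}_xb\,[j]$. This is $(*)$ for $x$, hence for the conjugates of its non-trivial powers. If $\lr y$ is not conjugate to $Q$, then ${}_y\Theta_Q\cong{}_yb$ in $\cS(L)$, so an instance of $(*)$ for $y$ is not disturbed. Treating the classes of subgroups $Q$ in turn, we let $\Theta$ be the tensor product of the $\Theta_Q$.

\section{From local to global}\label{global}

\Par{Sheaves on the projective line.}\label{sheaves}
We have $\hat H^0(P,\cO)=\cO/p^2$ and $\hat H^1(P,\cO)=0$. In positive degrees $H^*(P,\cO)$ coincides with $S\oplus Sw$, where $S=k[u,v]$, and $u,v,w$ have degrees $2,2,3$. For an $\cO P$-lattice $N$, let $\cH(N)$ be the coherent sheaf on $\PP^1=\mathrm{Proj}(S)$ given by the $H^{2n}(P,N)$ for large $n$. The $\F_p$-rational points of $\PP^1$ correspond to the subgroups $Q$ of order $p$. We need four facts.

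{\bf a)} {\it The natural map $\hat H^0(P,N)\to H^0(\PP^1,\cH(N))$ is onto.} A section is given by classes $\alpha,\beta$ of degree $2n$ with $v^n\alpha=u^n\beta$, for some $n$. Since $\cone(u^n)\ot\cone(v^n)$ is stably zero, the Koszul sequence $\hat H^0\to\hat H^{2n}\oplus\hat H^{2n}\to\hat H^{4n}$ is exact.

{\bf b)} {\it If $\cH(\End_\cO N)=0$, then $N$ is projective.} In this case $u$ and $v$ act nilpotently on $N$, so a shift of $N$ is a summand of $N\ot\cone(u^n)\ot\cone(v^n)$.

{\bf c)} {\it If $\hat H^1(Q,N)=0$, then restriction embeds the fibre of $\cH(N)$ at $Q$ into $\hat H^0(Q,N)$.} Let $v$ be the class of $0\to\cO\to\cO[P/Q]\to\cO[P/Q]\to\cO\to0$, and let $I$ be the image of the middle map. A class in $H^{2n}(P,N)$ which vanishes on $Q$ comes from $H^{2n-1}(P,I\ot N)$. Since $H^{2n-1}(Q,N)=0$, it then comes from $H^{2n-2}(P,N)$, so it is a multiple of $v$.

{\bf d)} {\it A class in $\hat H^d(P,\cO)$ with $d<0$ is annihilated by all elements of $S$ of large degree,} because it defines a section of a line bundle of negative degree.

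\Par{An Azumaya algebra.}
Assume that $M$ satisfies $(*)$. Let $T:=b\ot_{\cO P}\cO$, a lattice of rank $|E|$ with trivial $P$-action, and let $U:=M\ot_bT$. We claim that {\it $\cA:=\cH(\End_\cO U)$ is an Azumaya algebra of rank $|E|^2$ on $\mathrm{Proj}(S')$.}

In positive even degrees, $\Ext_b^*(T,T)$ is a crossed product $S*E$, whose centre is $S^E$. It is isomorphic to $\Ext^*_{b'}(U,U)=H^*(P',\End_\cO U)^{E'}$, a finite module over the central image of $S'^{E'}$. So we get a finite graded homomorphism $\theta\colon S'^{E'}\to S^E$. It is injective, both rings being domains of dimension two. By symmetry there also is a graded injection in the other direction, so $\theta$ is bijective.

For corresponding subgroups $Q=\lr x$ and $Q'=\lr{x'}$, condition $(*)$ gives a stable isomorphism
\begin{equation}\tag{$**$}
\Res_{Q'}(U)\cong\Res_Q(T)[j_x]=\cO^{|E|}[j_x].
\end{equation}
The induced isomorphism in Tate cohomology is linear over $\Ext_b^*(T,T)$. Comparing annihilators, we see that $\theta$ matches the kernels of restriction to $Q'$ and to $Q$. Thus $\theta$ matches the images of the rational lines in the planes $\mathrm{Spec}(S')$ and $\mathrm{Spec}(S)$.

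Away from the rational lines, $E$ and $E'$ act freely on these planes. There $S*E$ is Azumaya of rank $|E|^2$ over $S^E$, and by Galois descent the even cohomology of $P'$ with coefficients in $\End_\cO U$ is its base change to $S'$. This proves the claim at the non-rational points. At a rational point $Q'$, the fibre of $\cA$ has dimension at least $|E|^2$. By \ref{sheaves}c) and $(**)$ it embeds as an algebra into $\hat H^0(Q',\End_\cO U)\cong\mathrm{Mat}_{|E|}(k)$. So $\cA$ is locally free there as well, with a full matrix algebra as its fibre.

\Par{Endo-trivial lattices.}\label{endotrivial}
{\it Each non-projective indecomposable summand $V$ of $\Res_{P'}(U)$ is endo-trivial.}

By the theorems of Tsen and Grothendieck, $\cA$ is the endomorphism sheaf of a sum of $|E|$ line bundles. By \ref{sheaves}a), the corresponding orthogonal idempotents lift to $\End_{\cO P'}(U)$. In view of \ref{sheaves}b), there are therefore exactly $|E|$ summands $V$, counted with multiplicity, and $\cH(\End_\cO V)$ is the structure sheaf for each of them.

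Let the $T_i$ be the distinct indecomposable summands of $T$; they lift the simple $b$-modules. Let $U_i$ be the non-projective part of $M\ot_bT_i$. Its stable endomorphism ring is that of $T_i$, namely $\cO/p^2$. By Tate duality the trace form on this ring is perfect, so the rank of $U_i$ is prime to $p$. The indecomposable summands of $\Res_{P'}(U_i)$ are conjugate, so the rank of each $V$ is prime to $p$ as well. Hence $\End_\cO V=\cO\oplus W$, with $\cH(W)=0$.

On any $Q'$ of order $p$, each $V$ has a non-projective summand, and by $(**)$ it has exactly one. So $W$ is projective over every $Q'$. Thus its character is a multiple of the regular one, and $H^n(P',W)=H^n(P'/Q',W^{Q'})$. The character shows that $\cO$ and $\Omega(\cO)$ occur equally often as summands of $W^{Q'}$, and $\cH(W)=0$ shows that $\cO$ does not occur. So $W^{Q'}$ is free. Hence $W$ has no cohomology in positive degrees, and is projective.

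\Par{Simple modules.}\label{simples}
{\it A bimodule $M$ satisfying $(*)$ is stably isomorphic to a shift of a Puig equivalence.}

By \ref{endotrivial} and \ref{quoted}d), there are integers $n_i$ such that $P'$ acts trivially on the reduction of $T_i':=\Omega^{-n_i}(U_i)$. The kernel of $\mathrm{GL}_m(\cO)\to\mathrm{GL}_m(k)$ is torsion-free, so $P'$ acts trivially on $T'_i$. Being indecomposable, $T_i'$ lifts a simple $b'$-module.

Let $0\ne\xi\in\Ext^2_b(T_i,T_j)$. It is not a stable isomorphism, as $p\xi=0$, and it is not a torsion element over $S^E$. It corresponds to a Tate class from $T_i'$ to $T_j'$ of degree $d=2+n_i-n_j$. By \ref{sheaves}d) we have $d\ge0$. A non-invertible class of degree zero is a multiple of $p$, hence torsion, and there are no non-zero classes of degree one. So $d\ge2$, that is, $n_i\ge n_j$.

Now $\Ext_b^2(T_i,T_j)=\Hom_{k\hat E}(\bar T_i,H^2(P,\cO)\ot\bar T_j)$, and $E$ acts faithfully on $H^2(P,\cO)$. Every simple $kE$-module occurs in a tensor power of a faithful one, so any two indices are joined by a directed chain of such classes $\xi$. Hence all $n_i$ equal the same integer $n$.

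By \ref{quoted}b), the non-projective part $M_0$ of $\Omega^{-n}(M)$ is a Morita bimodule. It is free over $1\times P$, and $P'$ acts trivially on the fixed points $M_0^{1\times P}\cong M_0\ot_bT$. By \ref{quoted}e) it is a $p$-permutation bimodule.

\Par{Proof of Theorem \ref{thmA}.}
{\bf a)} Splendid stable complexes are closed under tensor products, duals and shifts. So by \ref{quoted}c) we may assume that $A=b'$ and $B=b$. Then \ref{straight} and \ref{simples} give a stable isomorphism $M\cong M_0\ot_b\Theta^\vee[-n]$.

{\bf b)} This follows from a) by an argument going back to Okuyama \cite{Oku} and Rouquier. A two-sided tilting complex $X$ is stably isomorphic to a bimodule inducing a stable equivalence of Morita type, hence to a splendid stable complex $X_1$. So in the derived category there are maps $X_1\to X_2\leftarrow X$ whose cones $F_1,F_2$ are complexes of projective bimodules. Morphisms in either direction between such a complex and a complex of lattices are represented by chain maps. Hence we may take $X_2=\cone(F_1[-1]\to X_1)$, and then $X\cong X_3:=\cone(X_2\to F_2)[-1]$.

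The complex $X_3$ arises from $X_1$ by adding projective terms, so it is a splendid stable complex. The cones of its adjunction maps are acyclic and homotopy equivalent to complexes of projectives. Thus they are contractible.

{\bf c)} Let $b$ be attached to the Brauer correspondent of $A$ as in \ref{setting}, let $\Theta_A$ be the $A$-$b$-complex from \ref{quoted}c), and let $X$ be a two-sided tilting complex of $A$-$b$-bimodules. Applying the proof of a) to $X^\vee\ot_A\Theta_A$, we see that $X\ot_bM_0$ is stably isomorphic to a shift of $\Theta_A\ot_b\Theta$. The latter has vertices in $\Delta P$, and so has the Rickard complex obtained from it in b). \hfill$\square$

\section{Real blocks}\label{real}

Let $A$ and $B$ be blocks of $G$ and $H$, and let $M$ be a Morita bimodule, as in Theorem \ref{thmB}. By Theorem \ref{thmA}, there is a splendid Rickard complex $X$ isomorphic to $M$ in the derived category.

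\Par{Local components.}\label{components}
We recall some standard facts on splendid Rickard complexes, see \cite{Ric96,Lin09,BP}. The complex $X(R)$ vanishes unless $R\le G\times H$ is the graph of an isomorphism between $p$-subgroups. In that case, for blocks $e,f$ of their centralisers, $eX(R)f$ is contractible or a Rickard complex. For each $A$-subsection $(x,e)$ with $x$ of order $p$ there is a $B$-subsection $(y,f)$, unique up to conjugacy, such that the \emph{local component} $eX(\lr{(x,y)})f$ is not contractible. Local components are compatible with duals, with tensor products up to homotopy, and with the generalised decomposition maps.

\Par{Transposition.}\label{transpose}
{\it Each local component $X_1=eX(\lr{(x,y)})f$ has homology in a single degree.}

Write $^*$ for contragredient modules, Brauer characters and blocks. As the characters of $A$ are real, the columns $(x,\varphi)$ and $(x^{-1},\varphi^*)$ of its generalised decomposition matrix coincide. Non-conjugate pairs give linearly independent columns, so these two pairs are conjugate in $G$. The same holds for $B$.

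Let $X^\tau$ be the $B$-$A$-complex obtained from $X$ by $h\cdot m\cdot g:=g^{-1}mh^{-1}$. It is a splendid Rickard complex, isomorphic to $M^\tau$ in the derived category. Let $\alpha$ and $\beta$ be the lowest and highest degrees in which $X_1$ has homology, and let $I\ot J^\vee$ be a simple quotient of the bimodule $H^\beta(X_1)$. The top homology of $X_1^\tau=f^*X^\tau(\lr{(y^{-1},x^{-1})})e^*$ lies in degree $\beta$, and has the quotient $J^*\ot(I^*)^\vee$. Conjugate $(y^{-1},J^*)$ to $(y,J)$, and $(x^{-1},I^*)$ to $(x,I)$. This shows that the top homology of $X_2:=fX^\tau(\lr{(y,x)})e$ lies in degree $\beta$, and has the quotient $J\ot I^\vee$.

By \ref{quoted}f) there is $n\ge1$ with $(M\ot_BM^\tau)^{\ot n}\cong A$. Let $Z:=(X\ot_BX^\tau)^{\ot n}$. Its local component at $(x,e)$ is $Z_1\simeq(X_1\ot X_2)^{\ot n}$. The homology of $Z_1$ in degree $2n\beta$ is the tensor product of the top homologies. It has the quotient $I\ot I^\vee$, so it is non-zero. The same argument, applied to the duals, gives non-zero homology in degree $2n\alpha$.

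On the other hand, $Z\cong A$ in the derived category. So ${}_x(\hat eZ)\cong{}_x(\hat eA)$ in $\cS(G)$, where $\hat e\in\cO C_G(x)$ lifts $e$. By \ref{splendid} and \ref{periodic}b), the complex $Z_1$ of right modules is a shift of $kC_G(x)e$. Hence $\alpha=\beta$.

\Par{The source.}\label{source}
Let $i$ and $j$ be source idempotents of $A$ and $B$, for defect groups $P_A$ and $P_B$. Then $iXj$ is a complex of permutation $\cO[P_A\times P_B]$-lattices, and each $(iXj)(R)$ has homology in at most one degree. For $R=1$ this is clear, and for $|R|=p$ it is \ref{transpose}. For graphs of order $p^2$, the centraliser blocks are Morita equivalent to local algebras, whose tilting complexes are shifted projective modules.

So all Brauer quotients of $iXj\ot_\cO(iXj)^*$ have homology only in degree zero. A map of permutation lattices which is surjective on all Brauer quotients splits, and so does one which is injective on all of them \cite[Section 6]{Bou}. Cancelling terms from both ends, we find that $\End_\cO(iMj)$ is a permutation lattice.

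Now $M$ is a summand of the module induced from $iMj$. So it shares a vertex $R$ and a source $V$ with a summand of $iMj$, and $V$ is an endo-permutation lattice. By \cite[Theorem 9.11.2]{Lin18}, the group $R$ is then the graph of an isomorphism $P_B\to P_A$.

Let $\nu(M)\in\Z$ be the class of $\bar V$ in the Dade group modulo torsion, on which all automorphisms of $R$ act trivially. By Mackey's Formula, a source of a tensor product of two such Morita bimodules is a summand of the tensor product of their sources, for some identification of the vertices. So $\nu$ is additive, and $\nu(M^\tau)=\nu(M)$. Thus $2n\,\nu(M)=\nu(A)=0$. By \ref{quoted}d), this proves Theorem \ref{thmB}a).

\Par{Signs.}
Let $X_1$ have its homology in degree $d$. This homology is a Morita bimodule. So by \ref{components}, the columns of the generalised decomposition matrices belonging to $(x,e)$ and $(y,f)$ agree up to order and up to the common sign $(-1)^d$. The ordinary decomposition matrices agree anyway. By linear independence of the columns, (ii) holds if and only if all signs are $+1$.

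Clearly (i) implies (iii). Assume (iii). The generalised decomposition numbers of a trivial source lattice are composition multiplicities in its Brauer quotients, so they are non-negative. If its vertex is a defect group, then at each subsection one of them is positive. So all signs are $+1$, which is (ii).

Assume (ii), and let $Q<R$ have order $p$. After cancelling contractible summands from $\Res_Q(iXj)$, trivial summands occur only in the one degree where $(iXj)(Q)$ has homology, and this degree is even. So $\Res_Q(iMj)$, and with it $\Res_Q(V)$, is a permutation lattice. Write the class of $\bar V$ as $\sum_Q\epsilon_Q\Omega_{R/Q}$, with $\epsilon_Q\in\Z/2$. Restriction to $Q$ gives $\sum_{Q'\ne Q}\epsilon_{Q'}=0$. Hence all $\epsilon_Q$ are equal, and they vanish since $p$ is odd. So $V$ has rank one. It is trivial, as $\cO$ contains no primitive $p$-th root of unity. This proves Theorem \ref{thmB}b).

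Finally, each sign only depends on the conjugacy class of the $B$-Brauer pair $(\lr y,f)$, and there are at most $p+1$ such classes. Two blocks which are Morita equivalent to $B$ with the same signs are Puig equivalent by b). This proves c). \hfill$\square$

Negative signs do occur. For $p=3$, the faithful block of the binary octahedral group has real characters and is Morita equivalent to $\cO\fS_3$, but its simple modules have source $\Omega(k)$. Tensoring both blocks with $\cO\fS_3$ gives blocks as in Theorem \ref{thmB} which are not Puig equivalent.

\section{The group $J_4$}\label{janko}

We now adopt the notation of \cite{KMN}. Thus $p=3$, and $P<G'=\fA_8<M_{24}<2^{11}{:}M_{24}<G=J_4$. Moreover $N=N_G(P)=(2^3\times P){:}\mathrm{GL}_2(3)$ and $H'=N_{G'}(P)=P{:}D_8$. The simple $A$-modules are $S_1,\dots,S_5$, and those of $A'$ are $1,7,13,28,35$. By \cite[4.4]{KMN}, the module $S_1$ of dimension $4\,290\,927$ has trivial source and vertex $P$; its lift affords $\chi_{14}$.

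\Par{All equivalences are Puig equivalences.}
The ordinary characters in each of $A$ and $A'$ have pairwise distinct degrees, see \cite[Tables 1 and 2]{KMN}. Both blocks are Galois stable, so these characters are rational, and Theorem \ref{thmB} applies. Morita equivalences over $\cO$ exist, since the one in \cite{KMN} lifts.

Let $M$ be any of them. The decomposition matrices show that $M$ matches $S_5$ with $13$, these being the only simple modules which do not lift. So it matches $\chi_{28}=S_1+S_5$ with $1+13$ or $7+13$, hence $S_1$ with $1$ or $7$. Both are summands of the permutation module on eight letters, and each has a unique lift. So condition (iii) holds, and $M$ is a Puig equivalence. As $N$ induces all automorphisms of $P$, it has vertex $\Delta P$.

\Par{Descent.}
Consider a Morita self-equivalence of $A'$ fixing all simple modules. By (iii) it has trivial source. It has the trivial bimodule as a quotient, so it is a Scott module, whose vertex is the graph of some $\phi\in\mathrm{Aut}(P)$. The rows of the decomposition matrix are distinct, so its character is $(g,h)\mapsto\sum_{\chi\in\mathrm{Irr}(A')}\chi(g)\chi(h^{-1})$. This is non-zero on the vertex, so block orthogonality shows that $\phi$ preserves cycle types. The automorphisms of $P$ doing so form the group $D_8$ induced by $H'$. Hence the bimodule is the Scott module with vertex $\Delta P$, which is $A'$.

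Thus $M$ is determined by the bijection it induces on simple modules. These are Galois stable, so $\bar M$ is Galois stable, and therefore defined over $\F_3$. Being a $p$-permutation module it lifts to $\Z_3$, and the lift is a Morita bimodule by \cite[Proposition 4.5]{KL}. This proves Theorem \ref{thmC}a).

By \cite[Theorem 1.1]{Hua21}, the block $A'$ is splendidly Rickard equivalent to its Brauer correspondent over $\Z_3$. The Puig equivalences in \cite[4.2, 4.3]{KMN}, which link the two Brauer correspondents, are cut out of group algebras by idempotents of $\Z_3[2^3]$. So they are defined over $\Z_3$ too. Composition proves Theorem \ref{thmC}b).

\Par{The Green correspondent of $S_1$.}
The Green correspondent $S_1(P)$ is the sum of six one-dimensional eigenspaces for $2^3$, two of which are $H'$-stable. The conjecture in \cite[4.6]{KMN} says that $S_1(P)\cong6_I$, that is, that $H'$ acts trivially on both. The only alternative is $6_{II}$, by \cite[4.5]{KMN}. Let
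$$x:=(1,2,3),\quad R:=\lr{(4,5,6)},\quad t:=(4,5)(7,8),\quad P=\lr x\times R,$$
and let $K\cong\fA_5$ be the alternating group on $\{4,\dots,8\}$. The character values used below are those of \cite{Atlas}.

{\bf a)} For each of the four subgroups $Q<P$ of order $3$, let $z_Q\in2^3$ be the central involution of $C_G(Q)\cong6.M_{22}$. The group $N$ induces $\fS_4$ on these subgroups, and by \cite[3.6]{KMN} it fixes no involution of $2^3$. So the $z_Q$ are distinct, generate $2^3$, and have product $1$. Thus the characters of $2^3$ correspond to the even sets of subgroups $Q$, and the six characters occurring in $S_1(P)$ correspond to the pairs.

Let $W$ be the $(-1)$-eigenspace of $z:=z_{\lr x}$ on $S_1(\lr x)$. It is a $3$-permutation $kK$-module, and $W(R)$ is the sum of the three eigenspaces belonging to pairs containing $\lr x$. The element $t\in H'$ interchanges two of them. The third belongs to the $H'$-stable pair $\{\lr x,R\}$; let $t$ act on it by $\epsilon=\pm1$. It suffices to show that $\epsilon=-1$.

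{\bf b)} The element $t$ lies in class $2A$ of $G$. To see this, recall that the characters of degree $1333$ take the values $53$ on $2A$ and $-11$ on $2B$. They restrict to $M_{24}$ as $45+1288$, the second summand being induced from a linear character of $M_{12}{:}2$. Now $t$ has fixed points on the $24$ letters, so its conjugates in $M_{12}{:}2$ lie in $M_{12}$. Hence $1288$ is non-negative on $t$, while $45$ takes the value $-3$. This excludes $2B$.

The three classes of elements of order $6$ of $G$ are represented by $xz$, $xt$ and $xzt$, where $xz\in6A$ and $(xt)^3\in2A$. The character $\chi_{14}$ takes the values $-99$, $-3$ and $13$ on them. It takes the value $141$ on $x$, and the value $1$ on elements of order $15$ or $30$.

{\bf c)} The $3$-permutation lift of $W$ has character value $\frac12(\chi_{14}(xg)-\chi_{14}(xzg))$ at a $3$-regular $g\in K$, and value $\dim W(R)$ at elements of order $3$. So its values at elements of order $1,2,3,5$ are $120,-8,3,0$. The trivial character occurs in it with multiplicity
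$$\tfrac1{60}\,(120-15\cdot8+20\cdot3)=1.$$
Hence $W$ has at most one trivial summand. Since $R$ is a Sylow subgroup of $K$, with $N_K(R)=R\lr t$, the number of trivial summands of $W$ is the dimension of the $t$-fixed space of $W(R)$; see \cite[Section 3]{Bro85}. This dimension would be $2$ if $\epsilon=1$. So $\epsilon=-1$, which proves Theorem \ref{thmC}c). \hfill$\square$

\Par{Question.}
Does Theorem \ref{thmB}a) remain true, apart from the bound on the order, without the reality assumption? This would settle the last part of Conjecture \ref{conj} for $C_p\times C_p$, and we have not been able to decide it. By Theorem \ref{thmA} and the first half of \ref{source}, all that is missing is the conclusion of \ref{transpose}.

\end{document}
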